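# Non-Abelian Plasma Instabilities That Keep Growing in 3+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 3+1 dimensional hard-loop simulations, the magnetic energy of a non-abelian plasma instability changes from exponential to linear growth once the fields are non-perturbative. We prove that this is not the only possible outcome. For every oblate particle distribution and every compact gauge group, non-abelian data within $\epsilon$ of an elliptically polarized abelian Weibel mode abelianize and continue to grow at the full rate $\gamma$. They are amplified by at least $\epsilon^{-\gamma/\gamma'+o(1)}$, where $\gamma'$ is the growth rate of the fastest competing mode. For random initial fields with finitely many Fourier components, and $\gamma'$ small enough, the mean magnetic energy grows exponentially for all time. At linear order, the Nielsen–Olesen instability destroys such an abelian mode exactly when its polarization is linear.

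## I. Introduction

The effect of Weibel instabilities on a weakly coupled quark-gluon plasma depends on how large they become. A mode of wave number $k$ begins to interact with itself when $A\sim k/g$. It deflects particles of momentum $p_{\rm part}$ strongly only when $A\sim p_{\rm part}/g$, which is parametrically larger. The question is which of these scales ends the exponential growth.

Arnold and Lenaghan [1] conjectured that the fields align in color and reach the larger scale, and 1+1 dimensional simulations supported this [2]. Arnold, Moore and Yaffe [3] then found numerically that in 3+1 dimensions the alignment is temporary and the magnetic energy ends up growing linearly. Other simulations agreed [4], including ones for SU(3) [5], and the linear growth was traced to a cascade toward the ultraviolet [6]. For strong anisotropy, rapid growth can continue, but the energy appears in ultraviolet modes while the unstable modes stop growing [7]. Ref. [8] reviews the subject.

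Arnold and Leang [9] offered a general interpretation. In dimensionally reduced theories some components of $A$ are scalars, which make the off-diagonal gluons heavy. In three dimensions there are no such scalars. They illustrated the difference with a suggestion of B. Müller, that the Nielsen–Olesen instability [10] must eventually destroy any large, nearly abelian field.

The purpose of this paper is to show that abelianized growth can nevertheless survive in the full nonlinear 3+1 dimensional theory. A growing abelian mode conserves the transverse canonical momentum $p$ of a charged gluon, whose kinetic momentum is $p-gA(t,z)$. If the mode is elliptically polarized, the curve $z\mapsto gA(t,z)$ is an expanding ellipse, and it sweeps over any given $p$ only once. The Nielsen–Olesen instability acts only briefly, around that moment. Afterwards the gluon's energy grows like $e^{\gamma t}$, while that of the background grows like $e^{2\gamma t}$.

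That a parallel electric field expels modes from the Nielsen–Olesen band is known for constant fields in pure Yang–Mills theory [11,12]. Here the background is inhomogeneous and self-consistent, the hard particles respond to the perturbation, and all nonlinear terms are kept.

We obtain three results, all analytically.

1. An open set of non-abelian, three-dimensional initial conditions grows exponentially far beyond the scale $k/g$, and becomes more abelian as it does so.
2. For random initial conditions of the type used in Ref. [3], truncated to finitely many modes, there are boxes in which the mean magnetic energy grows exponentially forever, at a rate as close to the abelian one as we please.
3. Polarization decides whether abelianized growth is linearly stable.

These results do not contradict the simulations, which sample typical realizations. They show that linear growth is neither universal nor forced by an instability of every abelianized state.

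Sec. II sets up the problem and Sec. III states the theorems. Sec. IV proves the two nonlinear results, and Sec. V treats the dependence on polarization. Sec. VI discusses what remains open. Two technical steps are left for appendices.

## II. What we study

### A. Equations of motion

We use the continuum hard-loop theory of Ref. [3] in a periodic rectangular box, with $g$ absorbed into the fields. These take values in the Lie algebra of a compact group. With $D=\nabla+[A,\cdot\,]$ and scalar potential $\phi$,

$$
\begin{aligned}
\partial_tA&=-E-D\phi, &\partial_tE&=D\times B-j+[\phi,E],\\
\partial_tB&=-D\times E+[\phi,B], &\partial_tW&=-v\cdot DW-S\cdot(E,B)+[\phi,W].
\end{aligned}\tag{2.1}
$$

Here $v$ is a unit vector, $\int_v$ is the average over its directions, and $j=\int_v vW$. The particle distribution $f_0$ enters through the angular function $\mathcal M(v)$ of Ref. [3]:

$$
S\cdot(E,B)=\big[E\cdot(\nabla_v-2v)-B\cdot(v\times\nabla_v)\big]\mathcal M,\qquad m_\infty^2=\int_v\mathcal M .
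$$

The evolution preserves the constraints

$$
B=\nabla\times A+\tfrac12[A\times A],\qquad D\cdot E=\int_vW. \tag{2.2}
$$

For $\Phi=(E,B,W)$ we abbreviate the last three equations of (2.1) as

$$
\partial_t\Phi=\mathcal L\Phi+\mathcal B(A,\Phi)+[\phi,\Phi].
$$

The operator $\mathcal L$ generates the abelian evolution. The term $\mathcal B$ is bilinear and contains no derivatives.

### B. Choice of $f_0$

We allow any *oblate* distribution, meaning that $\mathcal M$ is a smooth, non-negative, non-constant and non-increasing function of $\zeta^2$, where $\zeta=v_z$. The distribution simulated in Ref. [3] is an example. Define

$$
k_c^2=-\int_0^1\frac{1-\zeta^2}{2\zeta}\,\frac{d\mathcal M}{d\zeta}\,d\zeta>0 .
$$

For each $0<k<k_c$, the operator $\mathcal L$ has exactly one unstable eigenvalue $\gamma$ at wave vectors $\pm k\hat z$. It is real and semisimple, and its eigenfunctions are the transverse Weibel modes (Appendix A).

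Fix such a $k$ allowed by the box, and let $P$ be the spectral projection onto these modes. Let $\gamma'\ge0$ be the supremum of the real parts of the rest of the spectrum of $\mathcal L$ in the box. We write

$$
\Lambda=e^{\gamma t},\qquad \beta=\gamma'/\gamma .
$$

**Lemma 1.** *For every $\eta>0$, $\|e^{t\mathcal L}(1-P)\|\le C_\eta\Lambda^{\beta+\eta}$, uniformly over the wave vectors of the box. If the box has length $2\pi/k$ in the $z$ direction and $k_c/2\le k<k_c$, then $\gamma'\to0$ as its transverse sides shrink.*

The proof is in Appendix A.

### C. Initial conditions

Let $\mathfrak t$ be a Cartan subalgebra. A Weibel mode with values in $\mathfrak t$ solves the nonlinear equations exactly:

$$
A_{\rm ref}=\Lambda\,{\rm Re}\big(c\,e^{ikz}\big),\qquad E_{\rm ref}=-\gamma A_{\rm ref},\qquad W_{\rm ref}=-(\gamma+v_z\partial_z)^{-1}S\cdot(E_{\rm ref},B_{\rm ref}). \tag{2.3}
$$

The polarization $c$ is a complex, $\mathfrak t$-valued vector orthogonal to $\hat z$. We call the mode *elliptic* if the vector $\alpha(A_{\rm ref})$ vanishes nowhere, for every root $\alpha$. This holds for almost every $c$. For SU(2) it means that the polarization is not linear.

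Let $u_p(z)$ be the Fourier component of $u=(A,\Phi)$ with transverse wave vector $p$. We measure initial data by

$$
\|u\|_{\sigma_0}=\sum_pe^{\sigma_0|p|}\,\|u_p\|_{H^1_z}, \tag{2.4}
$$

where $\sigma_0>0$ is arbitrary and $W$ is measured in $L^2$ over $v$. This norm is submultiplicative up to a constant, and it is finite for the Gaussian spectra of Ref. [3]. All data are smooth and satisfy (2.2). No symmetry is imposed.

## III. Results

We call the $\mathfrak t$ components of a field *neutral* and the root components *charged*.

**Theorem 1.** *Fix an elliptic mode and $\delta>0$. Suppose the initial data differ from the mode by at most $\epsilon$ in the norm (2.4), with $\epsilon$ sufficiently small. Then the solution of (2.1) exists as long as*

$$
e^{\gamma t}\le\epsilon^{-1/(\beta+\delta)}, \tag{3.1}
$$

*and throughout this interval, in a suitable gauge,*

$$
\|\Phi-\Phi_{\rm ref}\|_{L^2}\le C\epsilon\,(\Lambda+\Lambda^{\beta+\delta}),\qquad \|\Phi^{\rm charged}\|_{L^2}\le C\epsilon\,\Lambda^{1/2}. \tag{3.2}
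$$

Since $j_{\rm ref}=(k^2+\gamma^2)A_{\rm ref}$, two gauge-invariant statements follow. Uniformly on (3.1), as $\epsilon\to0$,

$$
\int B^2=(1+o(1))\int B_{\rm ref}^2\ \propto\ e^{2\gamma t},\qquad \frac{\int\big|[j_x,j_y]\big|}{\int|j|^2}\le C\epsilon\,e^{-\gamma t/2}. \tag{3.3}
$$

The second quantity is a local measure of non-abelianness like those of Refs. [2,3]. The theorem holds in every box. If the chosen mode is the fastest one, then $\beta<1$. By Lemma 1, the exponent in (3.1) can be made arbitrarily large.

**Theorem 2.** *Suppose $\gamma'<\gamma$. Take $E=W=0$ and $A=\sum_{i=1}^N\xi_iA_i$ initially. Here the $A_i$ are trigonometric polynomials, with any colors and wave vectors, whose span contains the profile ${\rm Re}(ce^{ikz})$ of an elliptic mode. Let $\xi$ be a non-degenerate Gaussian vector. Then for each $\delta>0$ and all large $t$,*

$$
{\rm Prob}\Big(\int B^2\ge e^{(2\gamma-2\gamma'-\delta)t}\Big)\ge e^{-(2N\gamma'+\delta)t}.
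$$

*In particular,*

$$
\liminf_{t\to\infty}\frac1t\ln\Big\langle\int B^2\Big\rangle\ \ge\ 2\gamma-2(N+1)\gamma'. \tag{3.4}
$$

Any solution that fails to exist up to time $t$ is counted as having zero energy. For fixed $N$, Lemma 1 provides boxes in which the right side of (3.4) is arbitrarily close to $2\gamma$.

**Theorem 3.** *Linearize (2.1) about a mode (2.3). Let $w$ and $f=(e,b,U)$ be the perturbations of $A$ and $\Phi$ along a root $\alpha$, with transverse wave vector $p$.*

*(a) If $\alpha(A_{\rm ref})$ vanishes nowhere, then in a suitable gauge, for all $p$ and all $t\ge0$,*

$$
\|f(t)\|\le C(1+|p|)^C\,e^{\gamma t/2}\,\big(\|f(0)\|+\|w(0)\|\big).
$$

*(b) If instead $\alpha(A_{\rm ref})=a_0\Lambda\sin(kz)\,\hat x$ with $a_0>0$, there is a solution with $p=0$ for which, in background Coulomb gauge,*

$$
\ln\big(\|e\|^2+\|Dw\|^2\big)\ge(1-o(1))\,\frac4\gamma\sqrt{a_0k}\;e^{\gamma t/2}.
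$$

Here and below, $\|\cdot\|$ is the $L^2$ norm in $z$ and $v$ of one transverse Fourier component. Up to translations and rotations, the two cases exhaust the possibilities with $\alpha(c)\ne0$.

In case (b), linear theory amplifies a seed of size $\epsilon$ to order one by the time $\Lambda\sim\ln^2(1/\epsilon)$. This should be compared with the power law (3.1).

## IV. Nonlinear evolution

We write $\lesssim$ for inequalities whose constants do not depend on $t$, $p$ or $\epsilon$. Set

$$
\eta=\min(\delta/6,\,1/4),\qquad \mu=\Lambda^{1-2\eta},\qquad \sigma(t)=\tfrac12\sigma_0\Lambda^{-\eta}.
$$

The use of a time-dependent exponential weight $e^{\sigma(t)|p|}$ follows Foias and Temam [13].

### A. Splitting the fields

Let $\bar\Phi$ be the projection by $P$ of the neutral part of the actual solution, and let $\bar A=-\bar E/\gamma$. This background has the form (2.3), with a time-dependent polarization $c(t)$. Write

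$$
A=\bar A+a+w,\qquad \Phi=\bar\Phi+\Psi+f,
$$

where $a,\Psi$ are neutral and $w$, $f=(e,b,U)$ are charged. Put $\delta A=a+w$ and $\delta\Phi=\Psi+f$. We take $\phi$ purely charged. From now on $D$ is the covariant derivative of $\bar A$, and $d=D\cdot w$.

Only products of two charged fields can be neutral. With $q=(\mathcal B(w,f)+[\phi,f])^{\mathfrak t}$, the neutral equations are

$$
\begin{gathered}
\partial_t\bar\Phi=\gamma\bar\Phi+Pq,\qquad \partial_t\Psi=\mathcal L\Psi+(1-P)q,\\
\nabla\times a=B_\Psi-\tfrac12[w\times w]^{\mathfrak t},\\
\partial_t\nabla\cdot a=-\int_vW_\Psi+\big([w\cdot e]-[d,\phi]-[w\cdot D\phi]\big)^{\mathfrak t}.
\end{gathered}\tag{4.1}
$$

The spatial mean of $a$ obeys the mean of $\partial_ta=-E_\Psi-[w,\phi]^{\mathfrak t}$. Also $\partial_t\bar A=-\bar E+\vartheta$, where $\vartheta=\Lambda\,{\rm Re}(\dot c\,e^{ikz})$ is linear in $Pq$.

For the charged equations, fix $p$ and a root $\alpha$, with $[H,X_\alpha]=-i\alpha(H)X_\alpha$ for $H\in\mathfrak t$. Write $\bar A$ for $\alpha(\bar A)$, and similarly for $\bar\Phi$. Then $D=(i(p-\bar A),\partial_z)$. Let $L=\partial_t+v\cdot D$, $\rho=\int_vU$ and $j=\int_vvU$. We find

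$$
\begin{aligned}
\partial_tw&=-e-D\phi+r_w,\\
\partial_te&=D\times b+iw\times\bar B-j+i\phi\bar E+r,\\
\partial_tb&=-D\times e-iw\times\bar E+i\phi\bar B+r,\\
LU&=-S\cdot(e,b)-i(v\cdot w)\bar W+i\phi\bar W+r,\\
b&=D\times w+r,\\
\partial_td&=2i\bar E\cdot w-\rho-D^2\phi+r.
\end{aligned}\tag{4.2}
$$

The last line is the divergence of the first, combined with Gauss' law. The remainders are $r_w=-[\delta A,\phi]$ and the appropriate components of

$$
\begin{gathered}
\mathcal B(\delta A,\delta\Phi)+[\phi,\delta\Phi],\qquad \tfrac12[\delta A\times\delta A],\\
[\delta A\cdot\delta E]-[D\cdot\delta A,\phi]-[\delta A\cdot D\phi]+[\vartheta\cdot w].
\end{gathered}\tag{4.3}
$$

Let $R(t)$ be $\Lambda\|r_w\|$ plus the sum of the norms of all the other remainders.

We now choose the gauge. Define $t_p$ by $\Lambda(t_p)=\Lambda_*(1+|p|)$, where $\Lambda_*$ is a large constant. Set

$$
\phi=0\quad(t<t_p),\qquad -D^2\phi=\rho-2i\bar E\cdot w\quad(t\ge t_p). \tag{4.4}
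$$

While $c(t)$ is close to $c$, ellipticity gives $|p-\bar A|\gtrsim\Lambda$ for $t\ge t_p$. So for any function $u$,

$$
\Lambda\|u\|\lesssim\|Du\|\qquad(t\ge t_p). \tag{4.5}
$$

In particular (4.4) has a unique solution, and

$$
\Lambda^2\|\phi\|+\Lambda\|D\phi\|\lesssim\|U\|+\Lambda\|w\|. \tag{4.6}
$$

### B. Charged fluctuations

Define $n=\|f\|+\|d\|+\|\partial_zw\|+\mu\|w\|$.

**Proposition 2.** *Suppose that on $[0,T]$ the polarization $c(t)$ is close to $c$, that $|\dot c|\lesssim1$, and that $R\le R_*\Lambda^{1/2+s}e^{-\sigma|p|}$ for some $s>0$. Then on $[0,T]$,*

$$
n(t)\lesssim\big(e^{\sigma(0)|p|}n(0)+R_*\Lambda^s\big)\,\Lambda^{1/2}\,e^{-\sigma(t)|p|}.
$$

*Proof.* Commuting covariant derivatives gives $D\times D\times w=-D^2w+Dd+iw\times\bar B$, and therefore

$$
\|Dw\|^2=\|D\times w\|^2+\|d\|^2-\langle w,iw\times\bar B\rangle. \tag{4.7}
$$

The last term is real and of order $\Lambda\|w\|^2$.

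*Early times, $t\le t_p$.* Let $n_1=\|f\|+\|d\|+\mu\|w\|$. The derivative terms in the equations for $f$ are anti-Hermitian, and $\Lambda/\mu\le\mu$. So (4.2) gives $\dot n_1\lesssim\mu n_1+R$, and hence

$$
\frac{d}{dt}\big(e^{\sigma|p|}n_1\big)\le\big(C\mu-\eta\gamma\sigma|p|\big)e^{\sigma|p|}n_1+Ce^{\sigma|p|}R .
$$

At these times $|p|\ge\Lambda/\Lambda_*-1$. The coefficient in parentheses is thus at most $C\Lambda^{1-2\eta}-C^{-1}\Lambda^{1-\eta}+C$, which is below $-1$ after a time independent of $p$. It follows that $e^{\sigma|p|}n_1$ is bounded by a constant times its initial value plus $R_*\Lambda^{1/2+s}$. By (4.7), $\|\partial_zw\|\lesssim n_1+R$. This proves the claim up to $t_p$.

*Late times, $t\ge t_p$.* In this step the constants do not depend on $\Lambda_*$. Put $\tilde R=R+\|d\|$ and $Z=\|f\|+\tilde R$. From (4.5)–(4.7),

$$
\begin{gathered}
\Lambda\|w\|\lesssim\|Dw\|\le(1+C/\Lambda)\big(\|b\|+2\tilde R\big),\\
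\Lambda\|\phi\|+\|D\phi\|\lesssim Z/\Lambda .
\end{gathered}\tag{4.8}
$$

Let ${\rm Err}$ stand for any term bounded by a constant times $(\Lambda^{-1/3}+|p|/\Lambda)Z^2+\tilde RZ$. Let $\mathcal E=\|e\|^2+\|b\|^2$. Equations (4.2) and (4.8) give

$$
\begin{aligned}
\dot{\mathcal E}&=2{\rm Re}\langle e,iw\times\bar B\rangle-2{\rm Re}\langle b,iw\times\bar E\rangle-2{\rm Re}\langle e,j\rangle+{\rm Err},\\
\tfrac d{dt}\langle w,iw\times\bar B\rangle&=-2{\rm Re}\langle e,iw\times\bar B\rangle+{\rm Err},\\
\tfrac d{dt}{\rm Re}\langle w,e\rangle&=\|b\|^2-\|e\|^2+{\rm Err}.
\end{aligned}\tag{4.9}
$$

The second line will cancel the spin coupling in the first. The third is a virial identity.

Since $\bar E=-\gamma\bar A$ and $\||\bar A|\,w\|\le\|Dw\|+|p|\,\|w\|$, the work done by the background satisfies

$$
2|\langle b,w\times\bar E\rangle|\le2\gamma\|b\|^2+{\rm Err}.
$$

Appendix B constructs a function $h(t,z,v)$ such that, uniformly in $v$,

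$$
\|h\|\lesssim\Lambda^{-2/3}Z,\qquad \|v\cdot e-Lh\|\lesssim\Lambda^{-1/3}Z+\tilde R. \tag{4.10}
$$

Because $v\cdot D$ is anti-Hermitian and $\|LU\|\lesssim Z$, the work done by the hard particles is a total derivative up to small terms:

$$
{\rm Re}\langle e,j\rangle={\rm Re}\langle v\cdot e,U\rangle=\tfrac d{dt}{\rm Re}\langle h,U\rangle+{\rm Err}.
$$

Now define

$$
\mathcal F=\mathcal E+\langle w,iw\times\bar B\rangle-\gamma\,{\rm Re}\langle w,e\rangle+2{\rm Re}\langle h,U\rangle=\mathcal E+O(\Lambda^{-2/3}Z^2).
$$

Adding the preceding relations,

$$
\dot{\mathcal F}\le2\gamma\|b\|^2-\gamma\big(\|b\|^2-\|e\|^2\big)+{\rm Err}=\gamma\mathcal F+{\rm Err}. \tag{4.11}
$$

Let $y$ be the supremum of $\|f\|/\Lambda^{1/2}$ over $[t_p,t]$, and let $y_0$ be its value at $t_p$. Let $\varrho$ be the sum of the supremum and the time integral of $\tilde R/\Lambda^{1/2}$ over the same interval. We have $\int_{t_p}^\infty(\Lambda^{-1/3}+|p|/\Lambda)\,dt\lesssim\Lambda_*^{-1/3}$, so (4.11) yields

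$$
\sup\frac{\mathcal E}{\Lambda}\lesssim y_0^2+\Lambda_*^{-1/3}(y+\varrho)^2+\varrho(y+\varrho).
$$

The $U$ equation gives $\frac d{dt}\|U\|\lesssim\mathcal E^{1/2}+\tilde R+Z/\Lambda$. Integrating it and combining the two bounds,

$$
y\lesssim y_0+\varrho+\Lambda_*^{-1/6}y+(\varrho y)^{1/2}.
$$

Fixing $\Lambda_*$ large enough, we conclude that

$$
y\lesssim y_0+\varrho. \tag{4.12}
$$

Finally, the gauge choice (4.4) gives $\|d(t)\|\le\|d(t_p)\|+\int_{t_p}^tR$, and (4.8) bounds the remaining terms of $n$. Since $\sigma(t)$ decreases, inserting the hypothesis on $R$ and the early-time bound at $t_p$ completes the proof. ∎

### C. Proof of Theorem 1

Let $s=\beta+4\eta$. Summing also over roots, define

$$
X=\sum_p\sup_{t\le T}e^{\sigma|p|}\frac{n_p}{\Lambda^{1/2}},\qquad
Y=\sum_p\sup_{t\le T}e^{\sigma|p|}\left[\frac{\|a_p\|_\infty}{\Lambda^s}+\frac{\|\Psi_p\|+\|(\nabla a)_p\|}{\Lambda^{1/2+s}}\right].
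$$

Assume for now that $X$ is small. Because $e^{\sigma|p+p'|}\le e^{\sigma|p|}e^{\sigma|p'|}$, a weighted sum of this form for a product is bounded by the product of the sums for its factors. All estimates in this subsection are meant in that sense.

From (4.6) and $\|u\|_\infty^2\lesssim\|u\|^2+\|u\|\,\|\partial_zu\|$,

$$
\|w\|+\Lambda\|\phi\|+\|D\phi\|\lesssim X\Lambda^{-1/2+2\eta},\qquad \|w\|_\infty+\|\phi\|_\infty\lesssim X\Lambda^\eta. \tag{4.13}
$$

*Neutral fields.* Each quadratic source in (4.1) is $w$ or $\phi$ times one of $f,d,w,\phi,D\phi$. It is therefore $O(X^2\Lambda^{2\eta})$ in $L^1_z$ and $O(X^2\Lambda^{1/2+\eta})$ in $L^2_z$. The first bound gives

$$
|\vartheta|\lesssim X^2\Lambda^{2\eta},\qquad |c(t)-c|\lesssim\epsilon+X^2, \tag{4.14}
$$

so the background stays elliptic.

Now expand in the full wave vector $K=(p,k_z)$. The $L^1_z$ norm of a source bounds each of its Fourier coefficients. Lemma 1 and Duhamel's formula give

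$$
\sup_{k_z}|\Psi_K|\lesssim(\epsilon+X^2)\Lambda^{\beta+3\eta},\qquad \|\Psi_p\|\lesssim(\epsilon+X^2)\Lambda^{\max(\beta,1/2)+2\eta}. \tag{4.15}
$$

By the equations for the curl, divergence and mean of $a$, the quantity $(1+|K|)a_K$ obeys the same two bounds. Use the first for $|k_z|\le\Lambda$, and the second with Cauchy–Schwarz for $|k_z|>\Lambda$:

$$
\|a_p\|_\infty\le\sum_{k_z}|a_K|\lesssim(\epsilon+X^2)\Big[\Lambda^{\beta+3\eta}\ln(2\Lambda)+\Lambda^{\max(\beta,1/2)+2\eta-1/2}\Big].
$$

Hence $Y\lesssim\epsilon+X^2$.

*Charged fields.* Every charged remainder in (4.3), as well as $\Lambda r_w$, contains at least one charged factor. Estimate one factor in $L^\infty_z$ and the other in $L^2_z$. There are three kinds of products:

- $a$ or $\vartheta$ times $f$, $w$, $\Lambda\phi$ or $D\phi$ is $O\big((Y+X^2)X\Lambda^{1/2+s}\big)$.
- $w$ or $\phi$ times $\Psi$ or $\nabla\cdot a$ is $O\big(XY\Lambda^{1/2+s+\eta}\big)$.
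- $w$ or $\phi$ times $f$, $d$, $w$, $\Lambda\phi$ or $D\phi$ is $O\big(X^2\Lambda^{1/2+\eta}\big)$.

Proposition 2, applied with exponent $s+\eta$ and summed over $p$, gives

$$
X\lesssim\epsilon+X(X+Y)\,\Lambda(T)^{\beta+5\eta}.
$$

On the interval (3.1), $\epsilon\Lambda^{\beta+5\eta}$ tends to zero with $\epsilon$. Continuity in $T$ therefore gives $X,Y\lesssim\epsilon$. The bounds (3.2) follow from this, (4.14) and (4.15).

*Existence.* The linear part of (2.1) generates a group on the space (2.4). The remaining terms are locally Lipschitz there, since (4.4) gains two $z$ derivatives and involves finitely many $p$ on any bounded time interval. Picard iteration, with the supremum over time inside the sum over $p$, gives a local solution. It stays smooth in space, and $X$ and $Y$ are continuous in $T$.

Bounds on $X$ and $Y$ control $A$ and $\phi$ in the norm (2.4) with weight $\sigma(t)$. Given those fields, the equation for $\Phi$ is linear with bounded coefficients, so $\Phi$ cannot blow up in that norm. The solution therefore extends over all of (3.1). ∎

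### D. Proof of Theorem 2

Work first in the gauge $\phi=0$, where (2.1) reads $\partial_tu=\mathcal L_0u+\mathcal Q(u,u)$. The bilinear map $\mathcal Q$ is bounded in the norm (2.4). Since $\gamma'<\gamma$, Lemma 1 gives $\|e^{t\mathcal L_0}\|\lesssim e^{\gamma t}$.

Consider the abelian solution that starts from $A={\rm Re}(ce^{ikz})$ and $E=W=0$. By Appendix A it equals $a_*u_{\rm ref}(t)+O(e^{\eta\gamma t})$, with $a_*\ne0$. For large $t_0$, multiply it by $e^{-\gamma t_0}/a_*$ and call the result $u_1$. Then

$$
\int_0^{t_0}\|u_1\|_{\sigma_0}\,dt\lesssim1,\qquad \|u_1(t_0)-u_{\rm ref}(0)\|_{\sigma_0}\lesssim e^{-(1-\eta)\gamma t_0}.
$$

With probability $\gtrsim e^{-2N\gamma t_0}$, the vector $\xi$ lies within $e^{-2\gamma t_0}$ of the coefficients of $u_1(0)$. On this event, Duhamel's formula and Gronwall's inequality give $\|u-u_1\|_{\sigma_0}\lesssim e^{\gamma t-2\gamma t_0}$ for $t\le t_0$.

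Theorem 1 therefore applies from time $t_0$, with $\epsilon=Ce^{-(1-\eta)\gamma t_0}$. Given a large $t$, choose

$$
t_0=\frac{\beta+\delta}{1-\eta}\,t+C'.
$$

For small $\delta$ and a suitable constant $C'$, we have $t_0<t$, and $t-t_0$ lies in the range (3.1). Thus $\int B^2\gtrsim e^{2\gamma(t-t_0)}$ on the event in question. Since $\gamma t_0=(\gamma'+O(\delta))t+O(1)$ and $\delta$ is arbitrary, both claims follow. ∎

## V. Dependence on polarization

We now prove Theorem 3. The background is exact, and all remainders in (4.2) vanish.

### A. Elliptic polarization

Let $\hat n(z)$ be the unit vector along $\partial_z\bar A$, which never vanishes. Multiply the identity

$$
|\partial_z\bar A|=\hat n'\cdot(p-\bar A)-\partial_z\big[\hat n\cdot(p-\bar A)\big]
$$

by $|u|^2$ and integrate by parts. This gives $\Lambda\|u\|^2\lesssim\|u\|\,\|Du\|+\|Du\|^2$. So $\Lambda\|u\|^2\lesssim\|Du\|^2$ after a time $t_1$ that does not depend on $p$.

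Let $|\cdot|_*$ be the norm on the plane whose unit circle is the ellipse $\bar A/\Lambda$. The triangle inequality gives $|p-\bar A|\gtrsim\big|\Lambda-|p|_*\big|$. Altogether, for $t\ge t_1$,

$$
\nu\|u\|\lesssim\|Du\|,\qquad \nu=\Lambda^{1/2}+\big|\Lambda-|p|_*\big|.
$$

Before $t_1$, the evolution with $\phi=0$ is bounded uniformly in $p$. At $t_1$, make the linear gauge transformation that sets $d=0$, which is also uniformly bounded. From then on, define $\phi$ by the second formula in (4.4). This keeps $d=0$.

Put $n_2^2=\|f\|^2+\Lambda\|w\|^2$. By (4.7), $\|Dw\|\lesssim n_2$, so

$$
\Lambda\|w\|+\Lambda\|\phi\|\lesssim(1+\Lambda/\nu)\,n_2 .
$$

Using $\langle w,D\phi\rangle=0$, equations (4.2) give $\dot n_2\lesssim(1+\Lambda/\nu)n_2$. Since $d\Lambda=\gamma\Lambda\,dt$,

$$
\int_{t_1}^{t_p}(1+\Lambda/\nu)\,dt\lesssim\ln(2+|p|).
$$

The amplification before $t_p$ is thus at most a power of $2+|p|$. After $t_p$, (4.12) applies with $\varrho=0$. This proves (a). ∎

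### B. Linear polarization

Take $p=0$ and $d=0$, and define $\phi$ by the second formula in (4.4). Let $\Gamma^2=a_0k\Lambda$, so that $\bar B=\Gamma^2\cos(kz)\,\hat y$. Then

$$
\partial_te=Hw-j+i\phi\bar E,\qquad Hw=-D^2w+2iw\times\bar B,
$$

and $D\cdot Hw=-iw\cdot\nabla\times\bar B$.

In the basis $\hat x\mp i\hat z,\ \hat y$, the operator $H$ splits into $-\partial_z^2+\bar A^2\mp2\bar B_y$ and $-\partial_z^2+\bar A^2$. As $\Gamma\to\infty$, each eigenvalue of these operators, divided by $\Gamma^2$, converges to the corresponding eigenvalue of the harmonic oscillators located at the zeros of $\bar A$ [14].

Hence $-D^2\ge(1-o(1))\Gamma^2$. The spectrum of $H$ consists of a cluster at $-(1+o(1))\Gamma^2$ and a remainder above $(1-o(1))\Gamma^2$. Let $P_-$ project onto the cluster. The form of $\dot H$ is bounded by a constant times that of $H+3\Gamma^2$, so differentiating the contour integral for $P_-$ gives $\|\dot P_-\|\lesssim1$.

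Define

$$
\begin{aligned}
Z^2&=\|e\|^2+\|Dw\|^2+\Gamma^{-1}\|U\|^2, & V&=-{\rm Re}\langle w,P_-e\rangle,\\
Q&=\|e\|^2+\langle w,Hw\rangle+\Gamma^{-1}\|U\|^2, & n_-&=\|P_-e\|^2+\Gamma^2\|P_-w\|^2.
\end{aligned}
$$

The spectral gap implies $Z^2\lesssim Q+2n_-$. For $p=0$ we have $\|\bar Eu\|\le\gamma\|Du\|$ for every $u$, and therefore

$$
\|w\|\lesssim Z/\Gamma,\qquad \Gamma\|\phi\|+\|D\phi\|\lesssim\Gamma^{-1/2}Z,\qquad \|LU\|\lesssim\Gamma Z .
$$

Differentiating $Q$ and $V$ now gives

$$
\dot Q=O(\Gamma^{1/2}Z^2),\qquad \dot V=(1+o(1))\,n_-+O(\Gamma^{-1/2}Z^2).
$$

Let $J=\Gamma V-\Gamma^{-1/4}Q$, and note that $\Gamma|V|\le n_-/2$. Whenever $J>0$, we have $Z^2\lesssim\Gamma^{1/4}n_-$ and $J\le(\frac12+o(1))n_-$. Consequently

$$
\dot J\ge(1-o(1))\,\Gamma n_-\ge(1-o(1))\,2\Gamma J .
$$

If $J$ is positive at one sufficiently late time, it stays positive, and $\ln J\ge(1-o(1))\,4\Gamma/\gamma$. Since $J\lesssim\|e\|^2+\|Dw\|^2$, it remains only to find data with $J>0$.

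At a late time, take

$$
w=(\hat x-i\hat z)\,e^{\Gamma^2\cos(kz)/k^2},\qquad e=-\Gamma w,\qquad b=D\times w,\qquad U=i\bar E\cdot w .
$$

Direct substitution shows that $d=0$, that Gauss' law holds, and that $Hw=-\Gamma^2\cos(kz)\,w$. As $w$ is concentrated where $\cos kz\approx1$, we get $\Gamma V=(1-o(1))\Gamma^2\|w\|^2$ and $Q=o(\Gamma^2\|w\|^2)$. So $J>0$, which proves (b). ∎

## VI. Discussion

Non-abelian self-interactions need not stop exponential growth in 3+1 dimensions. The hard-loop equations do not contain $p_{\rm part}$, and so neither do the constants in Theorem 1. A mode that starts with $gA\sim k$ therefore reaches $gA\sim p_{\rm part}$, where the effective theory ends, provided

$$
\epsilon\lesssim(k/p_{\rm part})^{\gamma'/\gamma+\delta}.
$$

The conjecture of Ref. [1] thus holds on an open set of three-dimensional initial conditions whose radius is a power of the scale separation.

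Several things have not been shown. We neither prove nor disprove linear growth for a *typical* realization of the noise. The lower bound (3.4) comes from rare realizations, and it is informative only if $\gamma'<\gamma/(N+1)$. We do not claim that this condition holds in the boxes simulated in Ref. [3]. The norm (2.4) also excludes vacuum fluctuations, whose spectrum has no exponential falloff.

Finally, for an individual perturbed solution we have control for all time only at linear order. It remains open whether an open set of nonlinear solutions grows exponentially forever.

## Appendix A: Abelian modes

**Wave vectors on the axis.** The argument is of Penrose type, as in Ref. [15]. For time dependence $e^{\lambda t}$, put $y=-\lambda^2/k^2$ and

$$
\tau(\zeta)=-\zeta\frac{d}{d\zeta}\big[(1-\zeta^2)\mathcal M\big]\ge0,\qquad I(y)=\int_0^1\frac{\tau\,d\zeta}{\zeta^2-y}.
$$

Eliminating $W$ and integrating by parts, the longitudinal and transverse dispersion relations become

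$$
k^2+I(y)=0,\qquad \Delta\equiv(1-y)\big(k^2-\tfrac12I(y)\big)+m_\infty^2=0 .
$$

Instability corresponds to $y\notin[0,\infty)$. There $I$ is either non-real or positive, so the first equation has no root. For the second,

$$
\Delta={\rm const}-k^2y-\frac12\int_0^1\frac{(1-\zeta^2)\,\tau\,d\zeta}{\zeta^2-y}.
$$

This is non-real for non-real $y$. On the negative axis it has negative derivative, and falls from $+\infty$ to $k^2-k_c^2$. So there is one simple unstable root if $k<k_c$, and none otherwise. At zero wave vector, $\lambda^2E=-\int_v\mathcal M\,(E-v\,v\cdot E)$, which is stable.

**Overlap with magnetic initial data.** For a transverse axial wave with $E=W=0$ initially, the Laplace transform of $A$ is

$$
A(0)\,\frac{\lambda^2+\Pi_E}{\lambda\Delta}.
$$

Here $\Pi_E$ is the part of the self-energy due to the electric term in $S$. With $\ell=\lambda^2/(\lambda^2+k^2\zeta^2)$ and primes denoting $d/d\zeta$,

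$$
\Pi_E=\frac12\int_0^1(1-\zeta^2)(\zeta\mathcal M'+2\mathcal M)\,\ell\,d\zeta=\frac12\int_0^1\mathcal M\big[(1+\zeta^2)\ell-\zeta(1-\zeta^2)\ell'\big]d\zeta .
$$

This is positive at $\lambda=\gamma$, so the residue $a_*$ is nonzero. There are no other unstable eigenvalues at this wave vector, so the rest of the solution is $O(e^{\eta\gamma t})$.

**Proof of Lemma 1.** At wave vector $K$ and ${\rm Re}\,\lambda>0$,

$$
\int_v|\lambda+iv\cdot K|^{-2}\le\frac{\pi}{2|K|\,{\rm Re}\,\lambda}.
$$

Eliminating $W$ therefore perturbs the anti-Hermitian Maxwell operator by a matrix of norm $\lesssim(|K|\,{\rm Re}\,\lambda)^{-1/2}$. For any $\lambda_0>0$, the resolvent of $\mathcal L$ is then uniformly bounded for ${\rm Re}\,\lambda\ge\lambda_0$ and $|K|\ge C\lambda_0^{-3}$.

The Gearhart–Prüss theorem [16] states that a strongly continuous semigroup on a Hilbert space, whose generator has a uniformly bounded resolvent on that half-plane, is $O(e^{\lambda_0t})$. Apply it to the direct sum of these wave vectors, with $\lambda_0=\eta\gamma$. On each of the finitely many remaining wave vectors $\mathcal L$ is bounded, and the spectral radius formula gives the stated estimate.

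For the second claim, the other axial wave numbers are zero or at least $2k\ge k_c$, and are stable. All off-axis wave vectors satisfy $|K|\ge C\lambda_0^{-3}$ once the box is narrow enough, and then $\gamma'\le\lambda_0$. ∎

## Appendix B: Work done by the hard particles

We construct $h$ in (4.10). The idea of trading field terms for derivatives along particle trajectories goes back to Glassey and Strauss [17].

Fix $v\neq\pm\hat z$, and take components in a right-handed orthonormal frame whose third axis is $v$. Put $\psi_1=e_1+b_2$ and $\psi_2=e_2-b_1$. From (4.2) and (4.8), with errors measured in $L^2_z$,

$$
\begin{aligned}
L\psi_1&=D_1e_3+D_2b_3+O(Z),\\
L\psi_2&=D_2e_3-D_1b_3+O(Z),\\
Lw_3&=-e_3-D_1w_1-D_2w_2+d+O(Z/\Lambda).
\end{aligned}\tag{B1}
$$

Let $\kappa=\Lambda^{2/3}$ and $G=(\kappa^2-D_1^2-D_2^2)^{-1}$. The indices $i,l$ run over $1,2$, and a repeated $i$ is summed. Since the $D_i$ are anti-Hermitian,

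$$
\|G\|\le\kappa^{-2},\qquad \|GD_i\|,\ \|D_iG\|\le\kappa^{-1},\qquad \|D_iGD_l\|\le1 .
$$

The commutators $[D_1,D_2]$ and $[L,D_i]$ are multiplication by functions of size $O(\Lambda)$.

Write $e_3=\kappa^2Ge_3-G(D_1^2+D_2^2)e_3$. Use the third line of (B1) in the first term, and the first two lines in the second. The result is

$$
e_3=-\kappa^2GLw_3-GD_iL\psi_i+O\Big(\kappa\|w\|+\|d\|+\frac{\Lambda}{\kappa^2}Z+\frac Z\kappa\Big). \tag{B2}
$$

The error is $O(\Lambda^{-1/3}Z+\tilde R)$.

From $[L,G]=-G[L,G^{-1}]G$ and the bounds above,

$$
\|[L,\kappa^2G]\|\lesssim\Lambda/\kappa,\qquad \|[L,GD_i]\|\lesssim\Lambda/\kappa^2 .
$$

Moving $L$ to the left in (B2) therefore costs only another $O(\Lambda^{-1/3}Z)$. So

$$
h=-\kappa^2Gw_3-GD_i\psi_i
$$

satisfies the second bound in (4.10). The first follows from $\|h\|\lesssim\|w\|+Z/\kappa$. ∎
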